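\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\newcommand{\Exp}{\mathbb{E}}
\def\eps{\varepsilon}

\begin{document}

\title{Hard Monotone Functions for Evolutionary Algorithms Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(1+1)$ evolutionary algorithm searches for a maximum of $f:\{0,1\}^n\to\R$ by repeatedly flipping every bit of its current string with probability $c/n$ and keeping the result unless it is worse. Lengler and Steger proved that for every constant $c\ge 2.2$ it needs exponential time on some strictly monotone function. We give a short and self-contained proof of this theorem, in which a single drift estimate for the total number of zero bits replaces their level-by-level analysis. The same proof covers all $c>1.5936\ldots$, whereas the best previous bound was $c>2.13\ldots$
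\end{abstract}

\section{Introduction}

Evolutionary algorithms can fail on problems that offer no apparent obstacle. The standard example is the $(1+1)$ evolutionary algorithm, which mutates each of its $n$ bits with probability $c/n$, applied to a \emph{strictly monotone} function $f:\{0,1\}^n\to\R$. On such a function, turning any zero bit into a one bit strictly increases the value. Doerr et al.~\cite{DJSWZ} showed that the algorithm finds the maximum in $O(n\log n)$ rounds if $c<1$, but may need exponentially many rounds if $c>16$. Lengler and Steger~\cite[Theorem~10]{LS} found a simpler family of hard functions and proved the exponential lower bound for all $c\ge 2.2$. Lengler~\cite{L} named this family \textsc{HotTopic} and showed that its exact threshold is $2.13\ldots$ In the other direction, Lengler, Martinsson and Steger~\cite{LMS} proved an upper bound of $O(n\log^2 n)$ for all $c\le 1+\eps$, where $\eps>0$ is a small constant. As far as we know, neither side of this gap has been improved since, cf.\ the recent account in~\cite{HLR}.

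More is known if the function may change in every round. Lengler and Schaller~\cite{LSch} identified the threshold $c_0=1.5936\ldots$ for linear functions whose positive weights are redrawn at random. The extreme case is \emph{Dynamic BinVal}~\cite{LM}, which compares strings lexicographically in a fresh random order of the bits. Hasebe, Lengler and Ravi~\cite{HLR} give a complete proof of this threshold.

In this paper we give a short proof of the theorem of Lengler and Steger, by constructing a static function that imitates Dynamic BinVal where it matters. As a by-product the theorem extends to all $c>c_0$. The precise statement is Theorem~\ref{thm:main} in Section~\ref{sec:monotone}. The only result that we quote without proof is Hoeffding's inequality.

Several ingredients are borrowed. Exponentially many random levels appear in both~\cite{DJSWZ} and~\cite{LS}. A randomly permuted binary value on each level, analysed by negative drift, is used in~\cite{DJSWZ}. Testing the level on a small set of bits, and revealing the random choices late, are ideas from~\cite{LS}. The constant $c_0$ is that of~\cite{LSch}. What is new is the rule for passing a level, together with the observation that one then needs to understand the algorithm only in a thin strip of the hypercube. The proof in~\cite{LS} follows the densities of zero bits in several sets through every level, by an induction with three invariants. It relies on a coupling lemma for linear functions, on tail bounds for the duration of a level, and on a hierarchy of six constants. None of this is needed here.

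\section{Basic Tools}\label{sec:tools}

We need two standard tail bounds. The first is due to Hoeffding~\cite[Theorems~1 and~4]{Hoe}.

\begin{theorem}\label{thm:hoeffding}
Let $X$ be a binomial or hypergeometric random variable with at most $n$ draws. Then $\Pr[X\le \Exp[X]-s]\le e^{-2s^2/n}$ for all $s\ge 0$.
\end{theorem}

The second says that a process with small steps is unlikely to cross a long interval against its drift. It is a version of the negative drift theorem of Hajek~\cite{Haj} and of Oliveto and Witt~\cite{OW}. We include the usual proof by exponential rescaling, cf.\ also~\cite{ADY}. We write $\Exp_t$ for the expectation conditioned on the history of the underlying process up to time~$t$.

\begin{theorem}\label{thm:drift}
Let $\delta,M>0$, $a<b$ and $L\in\N$. Let $(X_t)_{t\in\N_0}$ be a random process with values in a finite subset of $\R$ and with $X_0\ge b$, and let $\tau\le L$ be a stopping time. Assume that whenever $t<\tau$, the step $\Delta:=X_{t+1}-X_t$ satisfies
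\begin{enumerate}
\item $\Exp_t[\Delta]\ge\delta$ if $X_t\le b$,
\item $\Exp_t[e^{2|\Delta|}]\le M$.
\end{enumerate}
Then $\Pr[X_\tau\le a]\le (1+LM)\,e^{-\lambda(b-a)}$, where $\lambda:=\min\{1,\delta/M\}$.
\end{theorem}

\begin{proof}
Put $Y_t:=e^{\lambda(b-X_t)}$ and let $t<\tau$. By Taylor's formula,
\[
e^{-\lambda\Delta}\le 1-\lambda\Delta+\tfrac12\lambda^2\Delta^2e^{|\Delta|}\le 1-\lambda\Delta+\lambda^2e^{2|\Delta|}.
\]
If $X_t\le b$, this gives $\Exp_t[Y_{t+1}]\le (1-\lambda\delta+\lambda^2M)Y_t\le Y_t$. If $X_t>b$, then $Y_t\le 1$ and so $\Exp_t[Y_{t+1}]\le M$. In both cases $\Exp_t[Y_{t+1}-Y_t]\le M$. Summing over $t<\tau$ and using $Y_0\le1$, we get $\Exp[Y_\tau]\le 1+LM$. Now apply Markov's inequality.
\end{proof}

\section{Evolutionary Algorithm}\label{sec:EA}

Fix a constant $c>0$ and a function $f:\{0,1\}^n\to\R$. The algorithm, which we call \emph{EA}, draws its first search point $\xi^0\in\{0,1\}^n$ uniformly at random. In round $t\ge1$ it creates an \emph{offspring} $\xi'$ of $\xi^{t-1}$ by flipping the bits independently, each with probability $p:=c/n$ (the \emph{mutation rate}). If $f(\xi')\ge f(\xi^{t-1})$, the offspring is \emph{accepted} and $\xi^t:=\xi'$. Otherwise $\xi^t:=\xi^{t-1}$. The \emph{optimization time} is the first $t$ for which $\xi^t$ maximizes $f$. For a strictly monotone function the only maximum is the all-one string.

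We write $[n]:=\{1,\ldots,n\}$, and we denote by $z(\xi)$ the number of zero bits of $\xi$. Throughout, $n$ is sufficiently large compared to all constants.

\subsection{Monotone Functions}\label{sec:monotone}

Consider the quantity
\[
I(c):=1-\frac{2(1-e^{-c})}{c}.
\]
It is strictly increasing in $c$ and vanishes at $c_0=1.5936\ldots$ Hence $I(c)>0$ for all $c>c_0$. (For $c\ge2$ this is evident without any calculation.)

\begin{theorem}\label{thm:main}
For every constant $c>c_0$ there is $\mu>0$ such that the following holds for all sufficiently large $n$. There is a strictly monotone function $f:\{0,1\}^n\to\N_0$ on which, with probability at least $1-e^{-\mu n}$, the optimization time of the EA with mutation rate $c/n$ exceeds $e^{\mu n}$.
\end{theorem}

\noindent
For $c\ge2.2$ this is the theorem of Lengler and Steger~\cite{LS}.

The idea is as follows. On each level, strings are compared lexicographically in some order of the bits. We cut this order into $K$ blocks, and the level is passed as soon as \emph{any} block contains fewer than $m$ zero bits. So on the current level \emph{every} block contains at least $m$ zero bits. If there are at most $(K+2)m$ zero bits altogether, they are therefore spread almost evenly over the order, whatever happened before. For evenly spread zero bits, a short calculation shows that the EA creates more of them than it removes (Lemma~\ref{lem:drift}). This pushes the algorithm back until it arrives at the last level. On the other hand, a string with at least $(K+1)m$ zero bits is exponentially unlikely to pass a random level that it has not yet seen, so there are no shortcuts to the last level (Lemma~\ref{lem:shortcut}).

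We now define the function. Let $K\ge 6$ be an integer, to be fixed in Lemma~\ref{lem:drift}, and let $m:=n/K^2$. The \emph{blocks} of a permutation $\pi$ of $[n]$ are the sets
\[
\{\pi(r): (k-1)n/K<r\le kn/K\},\qquad k\in[K].
\]
Their sizes differ from $n/K$ by less than one. A string $\xi$ \emph{passes} $\pi$ if some block of $\pi$ contains fewer than $m$ zero bits of $\xi$. Given permutations $\pi_1,\ldots,\pi_{L+1}$ of $[n]$, the \emph{level} $\ell(\xi)$ is the largest $i\in[L]$ such that $\xi$ passes $\pi_i$, or $0$ if there is none. We set
\begin{equation}\label{eq:f}
f(\xi):=2^n\,\ell(\xi)+\sum_{r=1}^n 2^{n-r}\,\xi_{\pi_{\ell(\xi)+1}(r)}.
\end{equation}
The sum is smaller than $2^n$. Thus $f$ prefers the higher level, and it compares two strings of the same level $\ell$ lexicographically in the order $\pi_{\ell+1}$. Turning a zero bit into a one bit cannot lower the level, and if the level stays the same then the sum increases. Hence $f$ is strictly monotone.

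The drift estimate holds for every choice of the permutations.

\begin{lemma}\label{lem:drift}
For every $c>c_0$ there are constants $K\ge6$ and $\delta>0$, depending only on $c$, such that every string $\xi$ with $\ell(\xi)<L$ and $z(\xi)\le(K+2)m$ satisfies
\[
\Exp[z(\xi^{t+1})-z(\xi^t)\mid \xi^t=\xi]\ge\delta .
\]
\end{lemma}

\begin{proof}
In this proof the constants hidden in $O(\cdot)$ depend only on $c$. Write $\ell:=\ell(\xi)$ and $z:=z(\xi)$, and note that $z\le 2n/K$. Let $\Delta$ be the change in the number of zero bits in this round, and let $N$ be the number of zero bits that are flipped. If $N=0$, then $\Delta=0$ by strict monotonicity. If $N\ge2$, then $\Delta\ge-N\ge-N(N-1)$, so this case contributes at least $-\Exp[N(N-1)]\ge-(pz)^2=-O(1/K^2)$ to $\Exp[\Delta]$.

It remains to consider $N=1$. For a zero bit $j$, let $\mathcal E_j$ be the event that $j$ is the only zero bit that flips, and say that $j$ lies in the $k$-th block of $\pi_{\ell+1}$. Let $B$ be a block of $\pi_\ell$ with fewer than $m$ zero bits, or $B:=\emptyset$ if $\ell=0$. We call a one bit \emph{protected} if it lies in $B$ or in one of the first $k$ blocks of $\pi_{\ell+1}$. The number of protected bits is $u=kn/K+O(n/K)$.

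Condition on $\mathcal E_j$. If a protected bit flips, then $\Delta\ge0$, whether or not the offspring is accepted. If no protected bit flips, then $B$ gains no zero bits, so the offspring has level at least $\ell$. Moreover, $j$ is then the first flipped bit in the order $\pi_{\ell+1}$. So the offspring is accepted, regardless of what happens to the $n-z-u$ unprotected one bits. As the bits flip independently, we obtain
\begin{equation}\label{eq:onezero}
\Exp[\Delta\mid\mathcal E_j]\ \ge\ (1-p)^u\bigl(p(n-z-u)-1\bigr)\ =\ \varphi(k/K)+O(1/K),
\end{equation}
where $\varphi(x):=e^{-cx}\bigl(c(1-x)-1\bigr)$. Here we used $pu=ck/K+O(1/K)$, $pz=O(1/K)$ and $(1-p)^u=e^{-pu}+O(1/n)$. An antiderivative of $\varphi$ is $(x-1+2/c)e^{-cx}$, and so $\int_0^1\varphi(x)\,dx=I(c)$.

Since $\ell<L$, the string $\xi$ does not pass $\pi_{\ell+1}$. Thus each of the $K$ blocks of $\pi_{\ell+1}$ contains $m$ zero bits plus a non-negative excess, and these excesses add up to at most $2m$. The function $\varphi$ and its derivative are $O(1)$ on $[0,1]$. Summing \eqref{eq:onezero} over all $z=O(Km)$ zero bits therefore gives
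\[
\sum_j\Exp[\Delta\mid\mathcal E_j]\ \ge\ m\sum_{k=1}^K\varphi(k/K)-O(m)\ \ge\ m\bigl(K\,I(c)-O(1)\bigr).
\]
All events $\mathcal E_j$ have the same probability $p(1-p)^{z-1}=p(1-O(1/K))$, and $pm=c/K^2$. Collecting the three cases, we find
\[
\Exp[\Delta]\ \ge\ \frac{c\,I(c)}{K}-O\Bigl(\frac1{K^2}\Bigr).
\]
As $I(c)>0$, this is at least $\delta:=c\,I(c)/(2K)$ if $K$ is a sufficiently large constant.
\end{proof}

From now on $K$ and $\delta$ are fixed, and we choose $\pi_1,\ldots,\pi_{L+1}$ independently and uniformly at random. Very weak control of the level will suffice, namely that it does not overtake the number of rounds.

\begin{lemma}\label{lem:shortcut}
For $0\le t<L$ let $\mathcal S_t$ be the event that $\ell(\xi^s)\le s$ for all $s<t$, but $\ell(\xi^t)>t$ and $z(\xi^t)\ge(K+1)m$. Then $\Pr[\mathcal S_t]\le LKe^{-n/K^6}$, where the probability is over the permutations and the run of the EA.
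\end{lemma}

\begin{proof}
First consider a fixed string with at least $(K+1)m$ zero bits. The number of its zero bits in a given block of a random permutation is hypergeometric, with mean at least
\[
\Bigl(\frac nK-1\Bigr)\frac{K+1}{K^2}\ \ge\ m+\frac n{K^3}-1 .
\]
By Theorem~\ref{thm:hoeffding} and a union bound over the blocks, the string passes the permutation with probability at most $Ke^{-n/K^6}$. It therefore suffices to find a random string $\eta$ that is independent of $(\pi_{t+1},\ldots,\pi_L)$ and that equals $\xi^t$ whenever $\mathcal S_t$ occurs. Indeed, $\mathcal S_t$ then implies that $z(\eta)\ge(K+1)m$ and that $\eta$ passes one of these at most $L$ permutations.

For $t=0$ take $\eta:=\xi^0$. For $t\ge1$ let $f_t$ be defined like $f$, but with $t-1$ in place of $L$. This function depends only on $\pi_1,\ldots,\pi_t$, and it agrees with $f$ on all strings $\xi$ with $\ell(\xi)\le t-1$. Run a second copy of the EA on $f_t$, with the same initial string and the same flipped positions in every round, and let $\eta$ be its offspring in round $t$. Then $\eta$ has the required independence.

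Now assume that $\mathcal S_t$ occurs. In every round $s<t$ of the run on $f$, both parent and offspring have level at most $\ell(\xi^s)\le t-1$, because $\xi^s$ is the better of the two. Hence the two runs take the same decisions in these rounds, and both create the offspring $\eta$ in round $t$. Since $\ell(\xi^t)>\ell(\xi^{t-1})$, the run on $f$ accepts it. Thus $\xi^t=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M:=e^{7c}$, $\lambda:=\min\{1,\delta/M\}$, $\mu:=\lambda/(4K^6)$ and $L:=\lceil e^{\mu n}\rceil$. Put $X_t:=z(\xi^t)$, $a:=(K+1)m$ and $b:=(K+2)m$. Let $\tau$ be the first time $t$ at which
\[
X_t<a\qquad\text{or}\qquad \ell(\xi^t)>t\qquad\text{or}\qquad t=L.
\]
Since $K\ge6$, we have $b\le n/4$, and so $\Pr[X_0<b]\le e^{-n/8}$ by Theorem~\ref{thm:hoeffding}.

Fix the permutations and an initial string with $X_0\ge b$. For $t<\tau$ we have $\ell(\xi^t)\le t<L$, so Lemma~\ref{lem:drift} provides Condition~1 of Theorem~\ref{thm:drift}. Condition~2 holds because $|X_{t+1}-X_t|$ is at most the number $F$ of flipped bits, and $\Exp[e^{2F}]=(1+p(e^2-1))^n\le M$. Hence $X_\tau<a$ has probability at most $(1+LM)e^{-\lambda m}$.

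If $X_\tau\ge a$ and $\tau<L$, then one of the events $\mathcal S_0,\ldots,\mathcal S_{L-1}$ occurs. With Lemma~\ref{lem:shortcut} we conclude that, for random permutations,
\[
\Pr[X_\tau<a\ \text{ or }\ \tau<L]\ \le\ e^{-n/8}+(1+LM)e^{-\lambda n/K^2}+L^2Ke^{-n/K^6}\ \le\ e^{-\mu n}.
\]
By averaging, the same bound holds for some fixed choice of the permutations, that is, for some fixed strictly monotone function $f$. Outside of this event, each of $\xi^0,\ldots,\xi^L$ has at least $a>n/K$ zero bits. In particular, the optimization time exceeds $L$.
\end{proof}

We do not know whether $c_0$ is the true threshold for static monotone functions. Together with~\cite{LMS}, Theorem~\ref{thm:main} leaves open the range $1+\eps<c\le c_0$.

\end{document}
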